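# Self-dual intersection complexes over rings of integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedman proved a duality theorem for torsion-sensitive Deligne sheaves over a principal ideal domain. His middle-perversity sheaves are self-dual only when certain torsion groups of links vanish. We first extend his duality theorem to Dedekind domains and to every functorial choice of torsion submodule. We then remove the torsion hypothesis from self-duality. Every compact oriented rational Witt space, and every pure-dimensional complex algebraic variety, carries a canonical, topologically invariant, Verdier self-dual form of its intersection complex over the ring of integers of a quadratic field. The ramification we require cannot be weakened in general. For complex varieties the new complex satisfies the Künneth formula.

## 1. Introduction

Throughout, $R$ is a Dedekind domain with fraction field $F$, and $X$ is an $n$-dimensional topological stratified pseudomanifold. Strata are connected and may have codimension one. The union of the regular strata is $U$. A complex is *constructible* if it is bounded and its cohomology sheaves are locally constant on strata, with finitely generated stalks. We write $\mathbb D$ for Verdier duality followed by the shift $[-n]$.

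### 1.1. Known results

Goresky and MacPherson [GM] proved that, over a field, $\mathbb D$ exchanges the Deligne sheaves of complementary perversities. The middle-perversity complex $IC$ is self-dual on oriented Witt spaces [Si, GM], which include complex varieties. Banagl [Ba] described the self-dual complexes that replace $IC$ on non-Witt spaces; see also [ABLMP].

Over a principal ideal domain, Goresky–Siegel [GS] and Cappell–Shaneson [CS] proved duality under conditions on the links. Friedman unified and extended their results.

* **Duality** [F1, Theorem 4.19]. Along each stratum, keep the $\wp$-torsion one degree above the usual truncation, where $\wp$ is a set of primes. Then $\mathbb D$ replaces the perversity and each set $\wp$ by their complements.
* **Self-duality** [F1, §4.5]. For torsion-free self-dual coefficients, the upper-middle Deligne sheaf is self-dual exactly when two conditions hold. The first is the Witt condition over $F$. The second is that each link of dimension $2j-1$ has torsion-free intersection cohomology in degree $j$. No choice of the sets $\wp$ avoids the second condition.

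Friedman later proved topological invariance for suitable torsion-sensitive perversities [F2]. Kashiwara [K] constructed a self-dual generalized t-structure over regular rings. This gives a self-dual category, but does not single out a self-dual intersection complex. Chataur, Saralegi-Aranguren and Tanré [CST] proved a cap-product duality over any ring. The failure of the associated pairings to be perfect is measured by a peripheral complex [GS, ST], studied recently for surface singularities in [Ra].

To my knowledge, there has been no self-dual integral intersection complex defined on all Witt spaces, or even on all complex varieties.

### 1.2. Duality for all functorial truncations

A *profile* is a function $f:\mathbb N\to\mathbb N$ with $f(0)=0$ and $f(a+1)-f(a)\in\{0,1\}$. Its dual is the profile $f^*(a)=a-f(a)$. Given a profile $f_{\mathfrak p}$ for each nonzero prime $\mathfrak p$ of $R$, put
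$$r_f(H)=\sum_{\mathfrak p}\sum_{a\ge0}\mathfrak p^{\,a-f_{\mathfrak p}(a)}\,H[\mathfrak p^a]$$
for a finitely generated module $H$. Here $H[\mathfrak p^a]$ is the submodule killed by $\mathfrak p^a$.

For each singular stratum $Z$, choose an integer $\bar p(Z)$ and a family of profiles $f_Z$. Let $E$ be any constructible complex on $U$. Define $P(\bar p,f,E)$ by Deligne's procedure of pushing forward and truncating. Along $Z$, keep all cohomology in degrees $\le\bar p(Z)$, and keep the submodule $r_{f_Z}$ in degree $\bar p(Z)+1$. Section 2 gives the details. Put $D\bar p(Z)=\operatorname{codim}Z-2-\bar p(Z)$.

**Theorem A.** *The identity of $\mathbb DE$ extends uniquely to an isomorphism*
$$\mathbb D\,P(\bar p,f,E)\cong P(D\bar p,f^*,\mathbb DE).$$
*Every subfunctor of the torsion submodule functor on finitely generated $R$-modules is of the form $r_f$.*

Friedman's duality theorem is the case where $R$ is principal and every profile is $0$ or the identity.

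### 1.3. Self-duality without torsion hypotheses

A complex $P$ satisfies the *support condition* if $H^a(P_x)=0$ for $a>k/2$ whenever $x$ lies in a stratum of codimension $k\ge0$. It satisfies the *strict support condition* if, in addition, $H^a(P_x)=0$ for $a\ge k/2$ when $k>0$. A constructible complex $P$ is *middle* if both $P$ and $\mathbb DP$ satisfy the support condition.

A *rational duality datum* $(E,V,\beta)$ consists of:

* a local system $E$ of finitely generated projective $R$-modules on $U$;
* a constructible complex $V$ of $F$-vector spaces on $X$ that extends $E\otimes F$ and satisfies the strict support condition;
* a symmetric or skew-symmetric isomorphism $\beta:V\to\mathbb DV$ that carries $E$ onto $\mathbb DE$ over $U$.

The main example is an oriented $F$-Witt space, with $E=R_U$ and $V=IC$. Self-dual complexes in Banagl's sense, taken over $F$, give examples on non-Witt spaces.

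A *lattice* in $V$ is a middle complex $A$ of $R$-modules with a morphism $A\to V$ inducing $A\otimes F\cong V$. We write $A\le B$ if there is a morphism $A\to B$ over $V$. Using $\beta$, the complex $\mathbb DA$ becomes a lattice $A^\#$. For a fractional ideal $\mathfrak b$, we write $\mathfrak bA$ for the lattice $A\otimes_R\mathfrak b$.

Our main result is the following.

**Theorem B.** *Suppose $X$ has finitely many strata, and let $(E,V,\beta)$ be a rational duality datum.*

1. *There are a canonical lattice $I$ extending $E$ and a canonical nonzero squarefree ideal $\mathfrak d\subseteq R$ such that*
$$\mathfrak d\,I^\#\le I\le I^\#.$$
2. *Let $S\supseteq R$ be a Dedekind domain, finite as an $R$-module, such that $\mathfrak dS$ is the square of an ideal. Let $F'$ be its fraction field. There is a canonical $S$-lattice $M$ in $V\otimes_FF'$, extending $E\otimes S$, such that $\beta$ is induced by a unique isomorphism*
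$$M\cong\mathbb DM.$$
*This isomorphism has the same symmetry as $\beta$. One can always choose $S$ with $[F':F]\le2$.*
3. *The complexes $I$ and $M$ are local topological invariants. Precisely, let $(E',V',\beta')$ be a datum on a second such space $X'$. Let $h:O\to O'$ be a homeomorphism between open subsets of $X$ and $X'$, not necessarily preserving strata. Let $\theta:V|_O\to h^*V'$ be an isometry carrying $E$ to $h^*E'$ where both are defined. Then $\theta$ is induced by a unique isomorphism $I|_O\cong h^*I'$. The same holds for $M$ if $S$ satisfies (2) for both data.*

For a Witt space satisfying Friedman's torsion condition, we have $\mathfrak d=R$. We may then take $S=R$, and $M$ is his self-dual sheaf.

**Corollary.** *Let $X$ be a compact oriented $\mathbb Q$-Witt space. There is a squarefree integer $N\ge1$ such that $IC$ has a canonical self-dual form $M$ over the ring of integers $S$ of $F'=\mathbb Q(\sqrt N)$. The finitely generated $S$-modules $H^a=\mathbb H^a(X;M)$ satisfy $H^a\otimes_SF'\cong IH^{\bar m}_{n-a}(X;F')$. They carry perfect pairings*
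$$H^a/\mathrm{tors}\times H^{n-a}/\mathrm{tors}\to S,\qquad \operatorname{tors}H^a\times\operatorname{tors}H^{n+1-a}\to F'/S .$$
*These modules and pairings are functorial for orientation-preserving homeomorphisms.*

*Moreover, for every prime $\ell$, the constant sheaf $\mathbb F_\ell$ on $U$ has a self-dual extension whose stalks have the same Euler characteristics as those of the rational complex $IC$.*

No prime is inverted in the Corollary. Its last assertion holds although $X$ need not be an $\mathbb F_\ell$-Witt space [F3].

The extension of scalars cannot be avoided.

**Theorem C.** *Let $N>1$ be squarefree, and let $X_N$ be the projective cone over the rational normal curve of degree $N$. For $R=\mathbb Z$ and constant coefficients, $\mathfrak d=(N)$. For any Dedekind domain $S$ of characteristic zero, the following are equivalent:*

* *there is a constructible complex $P$ over $S$ with $P|_U\cong S_U$, $P\otimes\operatorname{Frac}S\cong IC$ and $P\cong\mathbb DP$;*
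* *$NS$ is the square of an ideal.*

When all strata have even codimension, Theorem D in Section 6 gives a closed formula for $M$, a Künneth theorem, and a criterion for self-duality over $R$ itself.

**Sources of the ideas.** Truncating at a local subsystem is the device of [Ba, ABLMP]. For lattices in a quadratic space, the iteration (4.1) below is due to Thompson; see [Se, §5.2]. The formula in Theorem D is modelled on Serre's lower middle of two lattices [Se]. Passing to a ramified extension to make an ordinary lattice self-dual is classical. Here these ideas are carried over to sheaf complexes. This requires meets and joins that do not depend on the stratification. It also requires a proof of self-duality that avoids the modular law, which we establish only in even codimension.

## 2. Proof of Theorem A

We use the standard theory of constructible complexes [Bo, §§V.3, V.7–V.10]. For inclusions $i$ of locally closed unions of strata, the functors $i^*$, $i^!$ and $Ri_*$ preserve constructibility. So does $\mathbb D$, and $\mathbb D^2\cong\mathrm{id}$.

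These functors commute with derived extension of scalars to another Dedekind domain or a field. Indeed, their stalks are computed from the compactly supported cohomology complexes of links and distinguished neighbourhoods, which are perfect and obey the projection formula.

Let $i_Z:Z\to X$ be a stratum of codimension $k$, and let $x\in Z$. Shrink $X$ so that $Z$ is closed, and let $j$ be the inclusion of its complement. Put $P_x^!=(i_Z^!P)_x$, which we call the *costalk*, and $P^\circ_x=(Rj_*j^*P)_x$. There is a distinguished triangle
$$P^!_x\to P_x\to P^\circ_x\xrightarrow{+1}.\tag{2.1}$$

Its first map is the stalk of the composite $i_{Z*}i_Z^!P\to P\to i_{Z*}i_Z^*P$. These two arrows are universal among arrows from, respectively to, complexes supported on $Z$. Hence the anti-equivalence $\mathbb D$ exchanges them.

Write $G^\vee=R\mathrm{Hom}_R(G,R)$, and orient $Z$ near $x$. On complexes supported on $Z$, the functor $\mathbb D$ acts on stalks by $G\mapsto G^\vee[-k]$. So, up to signs, the triangle (2.1) for $\mathbb DP$ is isomorphic to the shifted dual of (2.1):
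$$(P_x)^\vee[-k]\to(P^!_x)^\vee[-k]\to(P^\circ_x)^\vee[1-k]\xrightarrow{+1}.\tag{2.2}$$
We also use the natural exact sequence
$$0\to\mathrm{Ext}^1(H^{1-a}G,R)\to H^a(G^\vee)\to\mathrm{Hom}(H^{-a}G,R)\to0.\tag{2.3}$$

Let $U_k$ be the union of the strata of codimension $<k$.

**Lemma 1.** *Let $j:U_k\to U_{k+1}$ be the inclusion and $i$ the inclusion of its complement. Let $P$ be constructible on $U_k$, and put $K=i^*Rj_*P$. For each stratum $Z$ of codimension $k$, choose an integer $m$ and a locally constant subsheaf $W\subseteq\mathcal H^m(K)|_Z$. Up to unique isomorphism, there is exactly one constructible extension $P'$ of $P$ to $U_{k+1}$ such that, for every $Z$:*

1. *$i_Z^*P'$ lies in degrees $\le m$;*
2. *$i_Z^!P'$ lies in degrees $\ge m+1$;*
3. *the image of $\mathcal H^m(i_Z^*P')\to\mathcal H^m(K)|_Z$ is $W$.*

*Proof.* On $Z$, define a subcomplex $K_W\subseteq K$ as follows. It equals $K$ below degree $m$, consists of the cycles with class in $W$ in degree $m$, and vanishes above. Put $B=K/K_W$, and let $P'$ be the fibre of $Rj_*P\to i_*B$. Then $i^*P'\cong K_W$ and $i^!P'\cong B[-1]$. Since $B$ lies in degrees $\ge m$, conditions (1)–(3) hold.

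Let $P''$ be another such extension. The composite $i^*P''\to K\to B$ goes from degrees $\le m$ to degrees $\ge m$ and vanishes on $\mathcal H^m$. It is therefore zero, and $P''\to Rj_*P$ lifts to $P'$. The lift is unique because $\mathrm{Hom}(i^*P'',B[-1])=0$. By (1)–(3), the cohomology sheaves of $i^*P''$ and $i^*P'$ inject into those of $K$ with the same images. So the lift is an isomorphism. ∎

We define $P(\bar p,f,E)$ by applying Lemma 1 for $k=1,\dots,n$, with $m=\bar p(Z)+1$ and $W=r_{f_Z}(\mathcal H^m(K)|_Z)$. This subsheaf is locally constant because $r_{f_Z}$ is a functor.

**The functors $r_f$.** Consider $R/\mathfrak p^b$ and drop the subscript $\mathfrak p$ from the profile. The $a$-th term in the definition of $r_f$ has length $f(a)$ if $a\le b$, and length $\max(0,b-f^*(a))$ if $a\ge b$. Both $f$ and $f^*$ are nondecreasing. Hence $r_f(R/\mathfrak p^b)$ is the submodule of length $f(b)$.

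For a module $T$ of finite length, write $T^\star=\mathrm{Ext}^1(T,R)$. Checking on primary cyclic summands gives
$$(T/r_fT)^\star=r_{f^*}(T^\star)\quad\text{inside }T^\star.\tag{2.4}$$

Now let $r$ be any subfunctor of the torsion functor. It commutes with finite direct sums and vanishes on projective modules. So it is determined by the lengths $f_{\mathfrak p}(a)$ of the modules $r(R/\mathfrak p^a)$. An injection $R/\mathfrak p^a\to R/\mathfrak p^{a+1}$ gives $f_{\mathfrak p}(a)\le f_{\mathfrak p}(a+1)$. The surjection in the other direction gives $f_{\mathfrak p}(a+1)-1\le f_{\mathfrak p}(a)$. Thus each $f_{\mathfrak p}$ is a profile and $r=r_f$.

**Duality.** Let $P=P(\bar p,f,E)$. Fix $x\in Z$, where $\operatorname{codim}Z=k>0$. Put
$$m=\bar p(Z)+1,\qquad m'=D\bar p(Z)+1=k-m .$$
Let $T=\operatorname{tors}H^m(P_x^\circ)$ and $W=r_{f_Z}T$. By construction:

* $P_x$ lies in degrees $\le m$, and $H^m(P_x)=W$ is torsion;
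* $P^!_x$ lies in degrees $\ge m+1$, and $H^{m+1}(P^!_x)=H^m(P^\circ_x)/W$.

By (2.2) and (2.3), the first statement shows that $(\mathbb DP)^!_x$ lies in degrees $\ge m'+1$. The second shows that $(\mathbb DP)_x$ lies in degrees $\le m'$, with
$$H^{m'}((\mathbb DP)_x)=\mathrm{Ext}^1(H^m(P^\circ_x)/W,R)=(T/W)^\star.$$

The torsion submodule of $H^{m'}((\mathbb DP)^\circ_x)$ is $\mathrm{Ext}^1(H^m(P_x^\circ),R)=T^\star$. By naturality of (2.3), the second map of (2.2) induces the inclusion $(T/W)^\star\subseteq T^\star$. By (2.4), its image is $r_{f_Z^*}(T^\star)$.

So along every singular stratum, $\mathbb DP$ satisfies the conditions of Lemma 1 that define $P(D\bar p,f^*,\mathbb DE)$. The uniqueness in Lemma 1 and induction on $k$ prove Theorem A. ∎

## 3. Lattices

In this section the number of strata may be infinite. To obtain topological invariance, we allow lattices that are middle with respect to *any* pseudomanifold stratification $\mathfrak Y$ of $X$. We call these $\mathfrak Y$-lattices. The given stratification is $\mathfrak X$.

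By (2.2) and (2.3), $\mathbb DP$ satisfies the support condition if and only if, on every stratum of codimension $k$,
$$H^a(P^!_x)=0\ \text{ for }a<\lceil k/2\rceil,\qquad H^{\lceil k/2\rceil}(P_x^!)\text{ is torsion-free}.\tag{3.1}$$
In particular, on its regular strata a middle complex is a local system of projective modules in degree $0$.

### 3.1. A vanishing lemma

Say that a closed set $Y\subseteq X$ has *codimension $\ge d$* if $H^b_c(Y';\mathbb Z)=0$ for all locally closed $Y'\subseteq Y$ and all $b>n-d$. The $(n-d)$-skeleton of any stratification has this property, and so does a finite union of such skeleta. This follows from the cohomological dimension of manifolds and the long exact sequence for compact supports.

**Lemma 2.** *Let $c\in\{0,\tfrac12\}$, and let $A,B$ be bounded complexes of sheaves of $R$-modules. Assume:*

* *for each stratum $Z$ of some stratification $\mathfrak Y$, the complex $i_Z^!B$ has locally constant cohomology and lies in degrees $\ge\frac12\operatorname{codim}Z+c$;*
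* *each $\mathcal H^a(A)$ is supported on a closed set of codimension $\ge d_a$, where $a<d_a/2+c$.*

*Then $\mathrm{Hom}(A,B)=0$.*

*Proof.* By truncation triangles, we may assume $A=G[-a]$. Here $G$ is a sheaf supported on a closed set $Y$ of codimension $\ge d$, and $a<d/2+c$.

Filter $G$ by the skeleta of $\mathfrak Y$, apply adjunction, and filter each $i_Z^!B$ by its cohomology sheaves. It then suffices to show that
$$\mathrm{Ext}^{a-b}(G|_Z,\mathcal L)=0,$$
where $Z$ has codimension $k$, the sheaf $\mathcal L$ is locally constant on $Z$, and $b\ge k/2+c$.

Let $O\subseteq Z$ be an open ball on which $\mathcal L$ has constant value $\Lambda$. Poincaré–Verdier duality gives
$$R\Gamma_{Y\cap O}(O;\mathcal L)\cong R\mathrm{Hom}_{\mathbb Z}\big(R\Gamma_c(Y\cap O;\mathbb Z),\Lambda\big)[k-n].$$
The right side lies in degrees $\ge d-k$. Thus the sheaf complex $R\Gamma_{Y\cap Z}\mathcal L$ lies in degrees $\ge\max(0,d-k)$.

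Since $G|_Z$ is supported on $Y\cap Z$, we may replace $\mathcal L$ by this complex in the Ext group. The group then vanishes, because
$$a-b<(d-k)/2\le\max(0,d-k).\qquad∎$$

If $A$ satisfies the support condition for some stratification, then the second hypothesis holds with $c=\frac12$ and $d_a=\max(0,2a)$.

If $B$ is middle, put $T_B=\operatorname{cone}(B\to B\otimes F)$. The degree $a$ costalk cohomology of $T_B$ is an extension of $\operatorname{tors}H^{a+1}(B^!_x)$ by $H^a(B_x^!)\otimes F/R$. By (3.1), $T_B$ satisfies the first hypothesis with $c=0$. Hence $T_B[-1]$ satisfies it with $c=\frac12$.

So for middle complexes $A$ and $B$, possibly for different stratifications, $\mathrm{Hom}(A,T_B[-1])=0$. Consequently
$$\mathrm{Hom}(A,B)\to\mathrm{Hom}(A,B\otimes F)\ \text{ is injective.}\tag{3.2}$$

In particular, there is at most one morphism over $V$ between two lattices. If $A\le B\le A$, then $A$ and $B$ are uniquely isomorphic over $V$, and we write $A=B$.

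The operation $\#$ reverses the order. It is an involution, by biduality and the (skew-)symmetry of $\beta$; multiplying the map to $V$ by $-1$ does not change a lattice. We also have $(\mathfrak bA)^\#=\mathfrak b^{-1}A^\#$, and $\mathfrak bA\le\mathfrak cA$ when $\mathfrak b\subseteq\mathfrak c$.

### 3.2. Meets and joins

**Lemma 3.** *Let $A,B,C$ be $\mathfrak Y$-lattices.*

1. *If $A,B\le C$, there is a $\mathfrak Y$-lattice $A\wedge B$ that is the greatest lower bound of $A$ and $B$ among lattices for all stratifications.*
2. *If $C\le A,B$, then $A\vee B:=(A^\#\wedge B^\#)^\#$ is their least upper bound in the same sense.*
3. *Both operations commute with restriction to open sets, with localization of $R$, and with extension to a Dedekind domain $S\supseteq R$ finite over $R$.*
4. *If $A,B\le C$, then $A\le B$ if and only if this holds after localization at every maximal ideal of $R$.*

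*Proof.* We use the perverse t-structure [BBD, §2.1] on $\mathfrak Y$-constructible complexes with perversity $\lfloor k/2\rfloor$ in codimension $k$. Its category $D^{\le0}$ is defined by the support condition. Its category $D^{\ge1}$ consists of the complexes with costalks in degrees $>k/2$.

Let $G$ be the fibre of the difference map $A\oplus B\to C$. Let
$$G_0\to G\to G_1\xrightarrow{+1}$$
be its truncation triangle, with $G_0\in D^{\le0}$ and $G_1\in D^{\ge1}$.

Suppose $P$ satisfies (3.1) and $P'$ has costalks in degrees $\ge\lceil k/2\rceil$. Then the fibre of any map $P\to P'$ satisfies (3.1), since its costalk cohomology injects into that of $P$ in degrees $\le\lceil k/2\rceil$. Apply this first to $A\oplus B\to C$ and then to $G\to G_1$. It follows that $G_0$ is middle.

The two maps $G\to V$, through $A$ and through $B$, agree and induce $G\otimes F\cong V$. Since $\otimes F$ is t-exact and $V\cong C\otimes F$ satisfies the support condition, also $G_0\otimes F\cong V$. Thus $G_0$ is a lattice below $A$ and $B$.

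Let $A'\le A,B$ be a lattice for any stratification. The two composites $A'\to C$ agree by (3.2). So $A'\to A\oplus B$ lifts to $G$. It lifts further to $G_0$, because $\mathrm{Hom}(A',G_1)=0$ by Lemma 2 with $c=\frac12$. This proves (1), with $A\wedge B=G_0$. Part (2) follows by duality.

The functors in (3) are t-exact and commute with $\mathbb D$, which proves (3). Finally, $A\le B$ holds exactly when $A\wedge B\to A$ is an isomorphism. This can be checked on localized stalks, which proves (4). ∎

### 3.3. The least lattice

**Lemma 4.** *There is an $\mathfrak X$-lattice $L$ that extends $E$ and satisfies the strict support condition. Any such $L$ satisfies $L\le B$ for every $\mathfrak Y$-lattice $B$ that agrees with $E$ on the common regular part of $\mathfrak X$ and $\mathfrak Y$. In particular, $L$ is unique.*

*Proof.* Suppose $L$ has been constructed on $U_k$, and put $K=i^*Rj_*L$ as in Lemma 1. Let $m=\lceil k/2\rceil-1$.

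In codimension $k$, the stalks of $V$ lie in degrees $\le m$. By self-duality, its costalks lie in degrees $>k/2$, hence in degrees $\ge m+1$. So $V|_{U_{k+1}}$ is the extension given by Lemma 1 over $F$, for some subsystem $W_F\subseteq\mathcal H^m(K)\otimes F$.

Let $W$ be the preimage of $W_F$ in $\mathcal H^m(K)$, and extend $L$ using $(m,W)$. The strict support condition holds. Condition (3.1) holds because $H^{m+1}(L^!_x)=H^m(K_x)/W_x$ is torsion-free. By the uniqueness in Lemma 1, the isomorphism $L\otimes F\cong V$ extends over $U_{k+1}$. This proves existence.

Now let $B$ be as in the statement. Let $Y$ be the complement of the common regular part; it has codimension $\ge1$. The composite $L\to V\to T_B$ vanishes on $X\setminus Y$. It therefore factors through $L|_Y$, extended by zero.

By strict support, $\mathcal H^a(L|_Y)$ is supported in codimension $\ge\max(1,2a+1)$. Lemma 2 with $c=0$ shows that the composite is zero. So $L\to V$ lifts to $B$. ∎

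For $V=IC$ on a Witt space, $W$ is always all of $\mathcal H^m(K)$. In that case $L$ is the classical upper-middle Deligne sheaf over $R$.

## 4. Proof of Theorem B

### Step 1. The lattice $I$

Since $L^\#$ also extends $E$, Lemma 4 gives $L\le L^\#$. The cone $Q$ of $L\to L^\#$ is constructible and has torsion stalks. There are finitely many strata, so some nonzero element of $R$ kills all cohomology sheaves of $Q$. By induction on truncation triangles, a power $t$ of this element kills $Q$ in the derived category. Multiplication by $t$ on $L^\#$ then lifts to $L$, which means that $tL^\#\le L$.

Let $\mathfrak n$ be the product of the finitely many primes $\mathfrak p$ with $Q_{\mathfrak p}\ne0$. By Lemma 3(4), there is $e\ge1$ with
$$\mathfrak n^eL^\#\le L\le L^\#.$$
All lattices below lie between two multiples of $L$, or of $L\otimes S$, by fractional ideals. So their meets and joins exist.

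Put $L_e=L$. For $r=e,e-1,\dots,2$, define
$$L_{r-1}=L_r\vee\mathfrak n^{r-1}L_r^\#.\tag{4.1}$$
We claim that
$$\mathfrak n^rL_r^\#\le L_r\le L_r^\#\qquad(1\le r\le e).\tag{4.2}$$

Assume (4.2) for some $r\ge2$. We have $L_{r-1}^\#=L_r^\#\wedge\mathfrak n^{1-r}L_r$. So $L_{r-1}\le L_{r-1}^\#$ amounts to four inequalities:
$$L_r\le L_r^\#,\qquad L_r\le\mathfrak n^{1-r}L_r,\qquad \mathfrak n^{r-1}L_r^\#\le L_r^\#,\qquad \mathfrak n^{2r-2}L_r^\#\le L_r.$$
The first three are clear, and the last holds because $2r-2\ge r$. Moreover,
$$\mathfrak n^{r-1}L_{r-1}^\#\le\mathfrak n^{r-1}L_r^\#\le L_{r-1}.$$
This proves (4.2) by descending induction.

Put $I=L_1$. Since $L\le I\le L^\#$, it extends $E$.

Increasing $e$ only adds initial steps that leave $L$ unchanged. Replacing $\mathfrak n$ by a squarefree multiple does not change $I$ either, by Lemma 3(4). Indeed, at primes dividing $\mathfrak n$ the localized recursion is unchanged, and at all other primes every term equals $L$. Thus $I$ involves no choices.

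Let $\mathfrak d$ be the product of the primes at which $I\to I^\#$ is not an isomorphism. Then $\mathfrak d$ divides $\mathfrak n$. By (4.2) and Lemma 3(4), $\mathfrak dI^\#\le I\le I^\#$. This proves (1).

### Step 2. The self-dual lattice $M$

Let $\mathfrak a$ be the unique ideal of $S$ with $\mathfrak a^2=\mathfrak dS$, and write $I_S=I\otimes_RS$. Define
$$M=I_S\vee\mathfrak aI_S^\#,\qquad\text{so that}\qquad M^\#=I_S^\#\wedge\mathfrak a^{-1}I_S.\tag{4.3}$$
Since $\mathfrak a^2I_S^\#\le I_S\le I_S^\#$, each term of the join lies below each term of the meet. Hence
$$I_S\le M\le M^\#\le I_S^\#.$$
In particular $M$ extends $E\otimes S$. We will construct an $R$-linear inverse to the $S$-linear morphism $M\to M^\#$.

The ring $R/\mathfrak d$ is a product of fields. So the surjection $S/\mathfrak dS\to S/\mathfrak a$ has an $R$-linear section. Since $S$ is projective over $R$, the composite $S\to S/\mathfrak a\to S/\mathfrak dS$ lifts to an $R$-linear map $\varphi:S\to S$. By construction,
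$$\varphi(\mathfrak a)\subseteq\mathfrak dS,\qquad(1-\varphi)(S)\subseteq\mathfrak a.$$
Extend $\varphi$ to an $F$-linear endomorphism of $F'$. As $\mathfrak a^{-1}=\mathfrak d^{-1}\mathfrak a$, we have $\varphi(\mathfrak a^{-1})\subseteq S$.

We obtain two morphisms in the derived category of sheaves of $R$-modules:
$$g_1:\ M^\#\to I\otimes_R\mathfrak a^{-1}\xrightarrow{\ 1\otimes\varphi\ }I\otimes_RS\to M,$$
$$g_2:\ M^\#\to I^\#\otimes_RS\xrightarrow{\ 1\otimes(1-\varphi)\ }I^\#\otimes_R\mathfrak a\to M.$$
The unlabelled arrows come from (4.3). On $V\otimes_FF'$, these morphisms induce $1\otimes\varphi$ and $1\otimes(1-\varphi)$. So $g_1+g_2$ induces the identity.

Restriction of scalars from $S$ to $R$ preserves constructibility, the support condition and (3.1). Thus $M$ and $M^\#$ are middle complexes over $R$. By (3.2), $g_1+g_2$ is a two-sided inverse of $M\to M^\#$ over $R$. That morphism is therefore a quasi-isomorphism, and so $M=M^\#$ over $S$.

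This says that $\beta$ is induced by an isomorphism $M\to\mathbb DM$. Its uniqueness and symmetry follow from (3.2).

As in Step 1, localization shows that $M$ is unchanged if $\mathfrak d$ is replaced in (4.3) by a squarefree multiple that becomes a square in $S$.

It remains to find $S$ of degree at most $2$. If $\mathfrak d=R$, take $S=R$. Otherwise choose $s\in R$ with valuation $1$ at every prime dividing $\mathfrak d$. The polynomial $y^2+sy+s$ is Eisenstein at these primes. It is separable, because $s\neq0$ and $s\neq 4$. The integral closure of $R$ in the resulting quadratic extension is a finite Dedekind extension in which all these primes ramify. This proves (2).

### Step 3. Topological invariance

Use $h$ and $\theta$ to identify $O$ with $O'$ and $V|_O$ with $V'|_{O'}$. Then $O$ carries two stratifications and a single involution $\#$ on lattices. Lemma 4, applied on $O$ in both directions, gives $L|_O=L'|_O$.

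Run the recursion (4.1) on $X$ and $X'$ with a common $\mathfrak n$ and a common $e$. By Lemma 3, joins commute with restriction to $O$ and do not depend on the stratification. By induction, the two recursions agree on $O$ at every step. Hence $I|_O=I'|_O$.

The same argument applies to (4.3), using the least common multiple of $\mathfrak d$ and $\mathfrak d'$. The isomorphisms are unique by (3.2). This proves (3). ∎

### Proof of the Corollary

Take $R=\mathbb Z$, $E=\mathbb Z_U$ and $V=IC$. Let $N$ be the positive generator of $\mathfrak d$. Then $NS=(\sqrt N)^2$, so Theorem B applies. Global Verdier duality gives
$$R\Gamma(X;M)\cong R\mathrm{Hom}_S(R\Gamma(X;M),S)[-n].$$
The sequence (2.3) now gives both perfect pairings.

By the topological invariance of $IC$ [GM, §4], an orientation-preserving homeomorphism induces a canonical isometry $\theta$. Theorem B(3) shows that $N$ is invariant and gives the functoriality.

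Given a prime $\ell$, replace $N$ by $\operatorname{lcm}(N,\ell)$. Then $\ell$ ramifies in $S$, so $\mathbb F_\ell$ is a residue field of $S$. The complex $M\otimes^L_S\mathbb F_\ell$ is self-dual, because $\mathbb D$ commutes with extension of scalars. The stalks of $M$ are perfect complexes, so their Euler characteristics over $\mathbb F_\ell$ and over $F'$ agree. ∎

## 5. Proof of Theorem C

The space $X_N$ has one singular point, of codimension $4$. Its link is a lens space with $H^1=0$ and $H^2=\mathbb Z/N$. So $X_N$ is a rational homology manifold, and in characteristic zero $IC$ is the constant sheaf. The group $H^2(X_N;\mathbb Q)$ is spanned by the hyperplane class $\eta$, and $\eta^2=N$.

Take $\bar p=D\bar p=1$ at the vertex. Over $\mathbb Z$, we have $L=P(\bar p,0,\mathbb Z)$, and $L^\#=P(\bar p,\mathrm{id},\mathbb Z)$ by Theorem A. The cone $Q$ is $\mathbb Z/N$, placed at the vertex in degree $2$. Thus $\mathfrak n=(N)$, and we may take $e=1$. It follows that $I=L$ and $\mathfrak d=(N)$.

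Suppose $NS$ is a square. Use the profile $f(a)=\lfloor a/2\rfloor$ at every prime of $S$. Each primary summand of $S/NS$ has even length, so $r_f(S/NS)=r_{f^*}(S/NS)$. By Theorem A, $P(\bar p,f,S)$ is self-dual. It has the other two required properties by construction.

Conversely, let $P$ be as in the statement, and put $F'=\operatorname{Frac}S$. Since $U$ is connected, we can rescale the isomorphism $P\otimes F'\cong F'_{X_N}$ so that it extends the given isomorphism $P|_U\cong S_U$.

Over $U$, an isomorphism $P\cong\mathbb DP$ is $u$ times the orientation pairing, for some unit $u\in S$. Since $\mathrm{End}(F'_{X_N})=F'$, it induces $u$ times Poincaré duality on $F'_{X_N}$.

Write $\mathbb H^2(X_N;P)/\mathrm{tors}=\mathfrak b\eta$, where $\mathfrak b$ is a fractional ideal. By self-duality the pairing on this module is perfect, so $uN\mathfrak b^2=S$. Thus $NS=(\mathfrak b^{-1})^2$. ∎

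The same profile gives a self-dual sheaf over $\mathbb Z$ on the cone over a three-dimensional lens space whose fundamental group has square order $>1$. These cones violate Friedman's torsion condition. So Theorem A gives new self-dual Deligne sheaves even without an extension of scalars.

## 6. Strata of even codimension

We keep the notation of Section 4, and write $L_S=L\otimes_RS$. All lattices are now taken with respect to the given stratifications.

**Theorem D.** *In the setting of Theorem B, suppose that all strata have even codimension.*

1. *If $\mathfrak nS=\mathfrak a^2$, then*
$$M=\bigvee_{i=0}^{e}\big(\mathfrak a^iL_S^\#\wedge\mathfrak a^{-i}L_S\big).$$
2. *Let $X'$ be a second such space with a rational duality datum, and give $X\times X'$ the product datum. If $\mathfrak nS$ and $\mathfrak n'S$ are squares, then*
$$M_{X\times X'}\cong M_X\boxtimes^L_SM_{X'},$$
*compatibly with the dualities.*
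3. *There is a self-dual $R$-lattice extending $E$ if and only if there is one between $I$ and $I^\#$.*

By (3), the entire obstruction to self-duality over $R$ lies in the perverse sheaf $I^\#/I$, with its induced duality. This sheaf is killed by the squarefree ideal $\mathfrak d$.

*Proof.* We first establish the modular law. Middle complexes now lie in the heart of the t-structure used in Lemma 3. Costalk cohomology in degree $k/2$ is left exact on this heart. So, by (3.1), a subobject of a middle complex is middle.

If $A\le C$, the kernel of $A\to C$ is therefore middle and vanishes after tensoring with $F$. It is zero by (3.2). Thus the lattices below $C$ are exactly the subobjects of $C$ with rationalization $V$. Meet and join are intersection and sum, so the modular law holds.

**(1)** Let $P$ be an $S$-lattice with $\mathfrak a^{2r}P^\#\le P\le P^\#$. Put
$$\sigma_i(P)=\mathfrak a^iP^\#\wedge\mathfrak a^{-i}P,\qquad\Sigma(P)=\bigvee_{i\ge0}\sigma_i(P).$$
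For $i\ge r$ we have $\sigma_i(P)=\mathfrak a^iP^\#$, so the join can be stopped at $i=r$. In particular, $\Sigma(I_S)=M$.

We have $\sigma_j(P)^\#=\mathfrak a^{-j}P\vee\mathfrak a^jP^\#$. The lattice $\sigma_i(P)$ lies below the first term if $i\le j$, and below the second if $i\ge j$. Hence
$$\Sigma(P)\le\Sigma(P)^\#.\tag{6.1}$$

Suppose $r\ge2$, and let $P'=P\vee\mathfrak a^{2r-2}P^\#$ be the next term of the recursion (4.1). We claim that $\Sigma(P')\le\Sigma(P)$. For $i\ge r-1$,
$$\sigma_i(P')\le\mathfrak a^{r-1}P'^{\#}=\sigma_{r-1}(P).$$
For $0\le i\le r-2$, we have $2r-2-i\ge r>i$. The modular law gives
$$\sigma_i(P')\le\mathfrak a^iP^\#\wedge\big(\mathfrak a^{-i}P\vee\mathfrak a^{2r-2-i}P^\#\big)=\sigma_i(P)\vee\sigma_{2r-2-i}(P).$$
This proves the claim.

The recursion (4.1) commutes with extension to $S$, by Lemma 3(3). Applying the claim at each step, and then (6.1), gives
$$M=\Sigma(I_S)\le\Sigma(L_S)\le\Sigma(L_S)^\#\le M^\#=M.$$
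This proves (1). The argument also works with any squarefree multiple of $\mathfrak n$ that becomes a square in $S$.

**(2)** Derived external products preserve the support condition and commute with duality ([Bo, §V.10], [KS, Proposition 3.4.4]). So the product of two lattices is a lattice, and $(A\boxtimes B)^\#=A^\#\boxtimes B^\#$.

The lattice $L\boxtimes L'$ satisfies the strict support condition. By Lemma 4 it is the least lattice of the product datum. We may therefore use $\operatorname{lcm}(\mathfrak n,\mathfrak n')$, and its square root $\mathfrak a$ in $S$, on all three spaces. By the definition of $\sigma_i$ and by (1),
$$\sigma_i(L_S)\boxtimes\sigma_j(L'_S)\le\sigma_{i+j}(L_S\boxtimes L'_S)\le M_{X\times X'}.$$

A morphism in the heart is an epimorphism exactly when its fibre satisfies the support condition. Hence external products preserve epimorphisms. By (1), the finite sums $\bigoplus_i\sigma_i(L_S)$ and $\bigoplus_j\sigma_j(L'_S)$ map onto $M_X$ and $M_{X'}$. So $M_X\boxtimes M_{X'}$ is the join of the lattices $\sigma_i(L_S)\boxtimes\sigma_j(L'_S)$.

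It follows that $M_X\boxtimes M_{X'}\le M_{X\times X'}$. Both sides are self-dual, so applying $\#$ gives the reverse inequality.

**(3)** Let $B=B^\#$ extend $E$. Lemma 4 and duality give $L\le B\le L^\#$. Put $B'=(B\wedge I^\#)\vee I$, which lies between $I$ and $I^\#$. By the modular law,
$$B'^{\#}=(B\vee I)\wedge I^\#=B'.$$
Conversely, every lattice between $I$ and $I^\#$ extends $E$. ∎
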